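\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}

\title{Extreme Nonlinear Correlations under Log-Concavity\\ with Applications to Interaction Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Zhang proved that marginal transformations of a pairwise Gaussian process cannot enlarge the spectral range of its weighted correlation operator. We strengthen this theorem in two ways. For log-concave processes, we compare the nonlinear and linear extreme correlations through an affine invariant condition number, which equals one in the Gaussian case. We then pass from functions of one variable to interactions of any order $d$. For strongly log-concave vectors with bounded condition number, the correlation matrix of the interactions has eigenvalues bounded away from zero and infinity, uniformly in the dimension. This gives a stable Hoeffding decomposition for every nondegenerate Gaussian copula, and restricted eigenvalue conditions for interaction models.
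\end{abstract}

\section{Introduction}

The dependence between two random variables can be measured by the largest correlation between a function of the first and a function of the second. Linear functions attain this maximum for Gaussian pairs (Lancaster, 1957) and for nested sums of iid variables with finite variance (Dembo, Kagan and Shepp, 2001). Guo and Zhang (2019) posed the question for many variables at once. Let $\{X_t,t\in\T\}$ be a process, $\nu$ a measure on $\T$ and $W$ a symmetric weight kernel. For a family of functions $f=\{f_t\}$ put $K_f(s,t)=\Corr(f_s(X_s),f_t(X_t))$, and let $R(s,t)=\Corr(X_s,X_t)$. Writing $\circ$ for the entrywise product and viewing kernels as operators in $L^2(\nu)$, define
\[
\rho^{NL}_{\max}=\sup_f\lmax(K_f\circ W),\qquad \rho^{NL}_{\min}=\inf_f\lmin(K_f\circ W),
\]
and $\rho^L_{\max}=\lmax(R\circ W)$, $\rho^L_{\min}=\lmin(R\circ W)$. Their main theorem states that
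\begin{equation}\label{GZ}
\rho^{NL}_{\max}=\rho^L_{\max}\quad\text{and}\quad\rho^{NL}_{\min}=\rho^L_{\min}
\end{equation}
for pairwise Gaussian processes and nonnegative weights. This result is restricted to Gaussian dependence and to functions of one variable at a time. The present paper relaxes both restrictions.

\subsection{Log-concave processes}

Suppose that every finite subvector of the process is an affine image of a vector with density $e^{-V}$, where $I\preceq\nabla^2V\preceq\tau I$. Gaussian processes have $\tau=1$, however strongly correlated they are. For positive semidefinite $W$, Theorem \ref{th1} gives
\[
\tau^{-2}\rho^L_{\min}\le\rho^{NL}_{\min}\le\rho^L_{\min},\qquad
\rho^L_{\max}\le\rho^{NL}_{\max}\le\tau^2\rho^L_{\max}.
\]
It also covers indefinite weights, and at $\tau=1$ it contains \eqref{GZ} in full.

The closest non-Gaussian result we know is an inequality of Arnese and Lacker (2026), which they deduce from Ascolani, Lavenant and Zanella (2024). If $X\in\R^p$ has density $e^{-V}$ with $\nabla^2V\succeq aI$ and $\partial_j^2V\le b$ for all $j$, then
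\begin{equation}\label{AL}
\Var\Big(\sum_jf_j(X_j)\Big)\le\frac ba\sum_j\Var f_j(X_j).
\end{equation}
When $\nabla^2V\preceq bI$, a reverse inequality can be extracted from the same source and a lemma of Bradley (1992). These bounds are unweighted, and they do not reduce to \eqref{GZ} for Gaussian vectors.

\subsection{Interactions of arbitrary order}

Let $X=(X_1,\dots,X_p)$, $[p]=\{1,\dots,p\}$, and let $\|\cdot\|$ be the $L^2(\mathbb P)$ norm. The pure interactions among the variables in $S\subseteq[p]$ form the space
\[
H_S=\big\{f\in L^2(X_S):\ \E[f\mid X_{S\setminus j}]=0\text{ for all }j\in S\big\},
\]
with $H_\emptyset$ the constants (Stone, 1994; Hooker, 2007). The extreme nonlinear correlations of order $d$ are
\[
\rho^{(d)}_{\min}=\inf\frac{\|\sum_Sf_S\|^2}{\sum_S\|f_S\|^2},\qquad
\rho^{(d)}_{\max}=\sup\frac{\|\sum_Sf_S\|^2}{\sum_S\|f_S\|^2},
\]
over $f_S\in H_S$, $1\le|S|\le d$. For $d=1$ they are $\rho^{NL}_{\min}$ and $\rho^{NL}_{\max}$ with counting measure and $W\equiv1$. Our principal result, Theorem \ref{th2}, shows that if $aI\preceq\nabla^2V\preceq bI$ and $\kappa=b/a$, then
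\begin{equation}\label{main}
c_d\,\kappa^{-d(d+1)}\le\rho^{(d)}_{\min}\le\rho^{(d)}_{\max}\le d!\,\kappa^d ,
\end{equation}
where $c_d>0$ depends on $d$ only. The dimension $p$ is arbitrary and the dependence need not be weak. For the components of top order the lower bound improves to a multiple of $\kappa^{-d}$. That power and the power in the upper bound are optimal. We do not claim that the exponent $d(d+1)$ is optimal.

To our knowledge, the lower bound in \eqref{main} is new for $d\ge2$ even for Gaussian vectors. Earlier work on the spaces $H_S$ needs one of two kinds of assumption. Stone (1994), Chastaing, Gamboa and Prieur (2012) and Ferrere et al.\ (2026) assume that the density is bounded below by a multiple of a product density. For a correlated Gaussian vector no such bound holds with the product of the marginals. When it does hold, the multiple can be exponentially small in $p$. The other approach assumes weak dependence. Gur, Lifshitz and Liu (2021) require conditional correlations that are small in terms of the number of variables. Il Idrissi et al.\ (2023) require a matrix of angles between subspaces to be positive definite, which fails for an equicorrelated Gaussian vector once the correlation reaches $1/(p-1)$.

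Our proof conditions on a noisy observation of $X$, as in the stochastic localization of Eldan (2013). Conditionally, the dependence is weak and the interactions are almost orthogonal. The key step, Lemma \ref{lm4}, shows that a fixed fraction of every interaction survives the conditioning.

\subsection{Paper organization}

Section \ref{sec2} treats processes and Section \ref{sec3} treats interactions, including sharper Gaussian bounds and examples. Section \ref{sec4} gives the consequences for regression. The four lemmas are proved in the Appendix.

\section{Log-Concave Processes}\label{sec2}

We work under the following conditions.

\medskip\noindent{\bf Assumption A:} {\it
(i) There are sets $B_n\uparrow\T$ of finite measure such that the symmetric measurable kernel $W$ is square integrable on each $B_n\times B_n$.

(ii) The families $f$ are those for which $0<\Var f_t(X_t)<\infty$ and $K_f\circ W$ is measurable. The family of identity functions is one of them.

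(iii) For any $t_1,\dots,t_p\in\T$ there are affine functions $\ell_1,\dots,\ell_p$ and a vector $Z$ with density $e^{-V}$, $V\in C^2$, $I\preceq\nabla^2V\preceq\tau I$, such that $(X_{t_j},X_{t_k})$ has the law of $(\ell_j(Z),\ell_k(Z))$ for all $j,k$.}

\medskip
For a kernel $M$, $\lmax(M)$ and $\lmin(M)$ are the supremum and infimum of $\iint M(s,t)h(s)h(t)\,d\nu\,d\nu$ over unit vectors $h\in L^2(\nu)$ supported in some $B_n$. For a bounded operator these are the ends of the spectrum. A pairwise Gaussian process satisfies (iii) with $\tau=1$, because every covariance matrix is a Gram matrix. A finite moving average of independent innovations with densities $e^{-v}$, $1\le v''\le\tau$, satisfies (iii) whatever its coefficients.

In place of the Hermite expansion we use a dual Sobolev norm. For $Z$ as in (iii) and $h\in L^2(Z)$, let
\[
\|h\|_*=\sup\big\{\E[hu]:\ u\in C_c^\infty,\ \E[u^2+|\nabla u|^2]\le1\big\}.
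\]
This norm comes from an inner product $\langle\cdot,\cdot\rangle_*$, and $\|1\|_*=1$. The next lemma is a standard consequence of the method of Helffer and Sj\"ostrand (1994); see also Barthe and Klartag (2020).

\begin{lemma}\label{lm1}
For every smooth $F$ with bounded gradient,
\[
\tau^{-1}\sum_i\|\partial_iF\|_*^2\le\Var F(Z)\le\sum_i\|\partial_iF\|_*^2 .
\]
\end{lemma}

\begin{theorem}\label{th1}
Under Assumption A, let $c\ge0$ satisfy $\lmin(W)\ge-c$. Then
\begin{equation}\label{eq:th1}
\begin{aligned}
\rho^L_{\max}+c&\le\rho^{NL}_{\max}+c\le\tau^2(\rho^L_{\max}+c),\\
\tau^{-2}(\rho^L_{\min}+c)&\le\rho^{NL}_{\min}+c\le\rho^L_{\min}+c .
\end{aligned}
\end{equation}
If $\tau=1$, then \eqref{GZ} holds for every $W$ in Assumption A.
\end{theorem}

\begin{proof}
Only the inequalities involving $\tau$ need proof. We begin with $\T=[p]$ and counting measure. Since $K_f$ and $R$ have unit diagonal, replacing $W$ by $W+cI$ reduces the problem to $W\succeq0$ and $c=0$. Correlations depend only on bivariate laws and not on location or scale, so we may take $X_j=\theta_j^\top Z$ with $|\theta_j|=1$. By approximation, we may also take $f_j\in C_c^\infty$ with $\Var f_j(X_j)=1$. Define the Gram matrices
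\[
\Gamma_{jk}=\theta_j^\top\theta_k,\qquad C_{jk}=\langle f_j'(X_j),f_k'(X_k)\rangle_* .
\]
Lemma \ref{lm1}, applied to all linear combinations of the $f_j(X_j)$, gives
\begin{equation}\label{schur}
\tau^{-1}\,\Gamma\circ C\preceq K_f\preceq\Gamma\circ C .
\end{equation}
The diagonal entries show that $1\le C_{jj}\le\tau$. As in Guo and Zhang (2019), we now use that Schur multiplication by a positive semidefinite matrix preserves the order $\preceq$. Thus
\[
K_f\circ W\preceq(\Gamma\circ W)\circ C\preceq\lmax(\Gamma\circ W)\,I\circ C,
\]
and similarly $K_f\circ W\succeq\tau^{-1}\lmin(\Gamma\circ W)\,I\circ C$. Hence
\begin{equation}\label{ref}
\tau^{-1}\lmin(\Gamma\circ W)\,I\preceq K_f\circ W\preceq\tau\lmax(\Gamma\circ W)\,I .
\end{equation}
For linear $F$, Lemma \ref{lm1} reads $\tau^{-1}\Gamma\preceq DRD\preceq\Gamma$, where $D^2=\diag(\Var X_j)$. In particular $\tau^{-1}I\preceq D^2\preceq I$. Therefore $\lmax(\Gamma\circ W)\le\tau\lmax(R\circ W)$ and $\lmin(\Gamma\circ W)\ge\tau^{-1}\lmin(R\circ W)$. With \eqref{ref}, this proves the finite case.

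For general $\T$, fix $f$. It suffices to compare $K_f\circ W$ and $R\circ W$ on each $B=B_n$ and let $n\to\infty$. If $L^2(B,\nu)$ is finite dimensional, $B$ consists of finitely many atoms. The kernels involve only countably many measurable sets, so each atom can be represented by a point $t_j$ of mass $\nu_j$. The finite case then applies with weights $(\nu_j\nu_k)^{1/2}W(t_j,t_k)$.

Otherwise, rescale $\nu$ and $W$ so that $\nu(B)=1$, and draw $t_1,t_2,\dots$ independently from $\nu$ on $B$. For a symmetric $M\in L^2(B\times B)$, let $M^{(m)}$ be the $m\times m$ matrix with entries $m^{-1}M(t_j,t_k)1_{\{j\ne k\}}$. By Theorem 3.1 of Koltchinskii and Gin\'e (2000), its eigenvalues, padded with zeros and suitably rearranged, converge almost surely in $\ell_2$ to those of $M$. Now $M^{(m)}$ has trace zero, and $0$ is in the spectrum of the compact operator $M$. So both extreme eigenvalues converge. Apply the finite case to $X_{t_1},\dots,X_{t_m}$ with weights $W^{(m)}$ and constant $\max\{c,-\lmin(W^{(m)})\}$. This constant tends to $c$, and letting $m\to\infty$ gives the comparison on $B$.

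Finally, on each $B_n$ some finite $c$ is admissible, and $c$ cancels when $\tau=1$.
\end{proof}

If $X$ itself has density $e^{-V}$ with $aI\preceq\nabla^2V\preceq bI$, we can take $Z=\sqrt a\,X$ and $\Gamma=I$. For $W\equiv1$, \eqref{ref} then yields \eqref{AL} together with its reverse, with constant $a/b$.

\section{Interactions of Arbitrary Order}\label{sec3}

The following condition allows an arbitrary smooth convex potential in each single coordinate.

\medskip\noindent{\bf Assumption B:} {\it $X\in\R^p$ has density $e^{-V}$ with $V(x)=V_0(x)+\sum_jv_j(x_j)$. All these functions are $C^2$, each $v_j$ is convex, and $aI\preceq\nabla^2V_0\preceq bI$ with $a>0$. We write $\kappa=b/a$.}

\medskip
A Gaussian vector with nonsingular correlation matrix $R$ satisfies this, after scaling, with $\kappa=\lmax(R)/\lmin(R)$. The assumption is preserved by conditioning on some of the coordinates. We write $X_{-A}$ for the coordinates outside $A$.

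We need interactions in the presence of side information. For a $\sigma$-field $\G$, let $L^2_T(\G)$ be the space of square integrable variables measurable with respect to $\G\vee\sigma(X_T)$. Let $H_S(\G)$ be the orthogonal complement of $\sum_{j\in S}L^2_{S\setminus j}(\G)$ in $L^2_S(\G)$, so that $H_S$ corresponds to trivial $\G$. For $f\in L^2_S(\G)$ put
\[
\Delta_S(f\mid\G)=\mathrm{dist}\Big(f,\ \sum_{j\in S}L^2_{S\setminus j}(\G)\Big).
\]
This is the norm of the projection of $f$ on $H_S(\G)$. Induction on $|S|$ shows that
\begin{equation}\label{dense}
\sum_{T\subseteq S}H_T(\G)\ \text{ is dense in }L^2_S(\G).
\end{equation}
Moreover, if $f\in L^2(X_S)$ and $\G'$ is conditionally independent of $X_S$ given $\G$, then
\begin{equation}\label{mono}
\Delta_S(f\mid\G')\ge\Delta_S(f\mid\G).
\end{equation}
Indeed, the projection $U$ of $f$ on $H_S(\G)$ satisfies $\E[U\mid X_{S\setminus j},\G,\G']=0$ for $j\in S$. Hence $\|U\|^2=\E[(f-h)U]\le\|f-h\|\,\|U\|$ for every $h\in\sum_{j\in S}L^2_{S\setminus j}(\G')$.

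The first lemma of this section is a version, with a separate constant for each block, of the variance inequality of Ascolani, Lavenant and Zanella (2024).

\begin{lemma}\label{lm2}
Let $X$ have density $e^{-V}$, $V\in C^2$, and let $A_1,\dots,A_r$ partition $[p]$. Suppose that $\nabla^2V(x)\succeq D(x)$ for nonnegative diagonal matrices $D(x)$. Suppose also that the diagonal blocks satisfy $\nabla^2_{A_m}V(x)\preceq\kappa_mD_{A_m}(x)$ with $\kappa_m\ge1$. Then for all $F\in L^2(X)$,
\[
\Var F\le\sum_m\kappa_m\big\|F-\E[F\mid X_{-A_m}]\big\|^2 .
\]
\end{lemma}

The second shows that weak dependence makes interactions almost orthogonal. It is in the spirit of Gur, Lifshitz and Liu (2021), but its threshold does not involve $p$. The proof uses random partitions, as Bradley (1992) did for $d=1$.

\begin{lemma}\label{lm3}
Let $X_1,\dots,X_p$ be arbitrary random elements and $\epsilon\le3^{-d-1}$. Suppose that for every partition $[p]=I\cup A\cup B$,
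\begin{equation}\label{weak}
|\E[fg]|\le\epsilon\|f\|\,\|g\|
\end{equation}
whenever $f\in L^2_{I\cup A}(\G)$ and $g\in L^2_{I\cup B}(\G)$ are orthogonal to $L^2_I(\G)$. Then for all $f_T\in L^2_T(\G)$,
\[
\Big\|\sum_{|T|\le d}f_T\Big\|^2\ge\frac12\sum_{|S|=d}\Delta_S(f_S\mid\G)^2 .
\]
If $\epsilon=0$, the factor $1/2$ can be replaced by $1$.
\end{lemma}

The third bounds the part of an interaction that is lost when a noisy observation is revealed.

\begin{lemma}\label{lm4}
Let $|S|=d$ and let $X_S$ have density $e^{-V}$, where $V$ is continuous and $V(x)-ax_j^2/2$ is convex in $x_j$ for each $j\in S$. Let $Y_S=X_S+\gamma^{-1/2}\xi_S$, with $\xi_S$ standard normal and independent of $X_S$. Then
\[
\Delta_S(f\mid Y_S)^2\ge(1+\gamma/a)^{-d}\|f\|^2\qquad\text{for all }f\in H_S .
\]
\end{lemma}

\begin{theorem}\label{th2}
Suppose Assumption B holds and $1\le d\le p$. Let $F=\sum_{|S|\le d}f_S$ with $f_S\in H_S$. Then
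\begin{align}
\|F\|^2&\le\sum_{|S|\le d}|S|!\,\kappa^{|S|}\|f_S\|^2,\label{upper}\\
\|F\|^2&\ge\tfrac14\big(9^{d+1}\kappa\big)^{-d}\sum_{|S|=d}\|f_S\|^2,\label{top}\\
\|F\|^2&\ge c_d\,\kappa^{-d(d+1)}\sum_{|S|\le d}\|f_S\|^2,\label{lower}
\end{align}
where $c_d^{-1}=(d+1)M_1\cdots M_d$ and $M_k=16\,k!\,9^{k(k+1)}$. In particular, \eqref{main} holds.
\end{theorem}

\begin{proof}
{\it Step 1: the upper bound.} Put $F_I=\sum_{S\supseteq I}f_S$, so that $\E[F_I\mid X_I]=f_I$. For $j\notin I$, the difference $F_I-F_{I\cup j}$ is a function of $X_{-j}$. Hence $\|F_I-\E[F_I\mid X_{-j}]\|\le\|F_{I\cup j}\|$. Apply Lemma \ref{lm2} conditionally on $X_I$, with singleton blocks, $D=\diag(a+v_j'')$ and $\kappa_m=\kappa$. This gives
\[
\|F_I\|^2\le\|f_I\|^2+\kappa\sum_{j\notin I}\|F_{I\cup j}\|^2 .
\]
Iterate from $I=\emptyset$. Each $S$ is reached along $|S|!$ chains, which proves \eqref{upper}.

\medskip
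{\it Step 2: noisy observations weaken the dependence.} Set $\gamma=9^{d+1}b-a$ and $Y=X+\gamma^{-1/2}\xi$, where $\xi$ is standard normal and independent of $X$. Let $J\subseteq[p]$. We claim that \eqref{weak} holds with $\G=\sigma(Y_J)$ and $\epsilon=3^{-d-1}$ whenever $A\subseteq J$ or $B\subseteq J$.

By symmetry, assume $A\subseteq J$. Given $(Y_J,X_I)$, the remaining coordinates have potential $V(x)+\gamma|x_J-Y_J|^2/2$, up to a constant. Lemma \ref{lm2} applies to the blocks $A$ and $B$ with
\[
D=\diag\big(a+v_j''+\gamma1_{\{j\in J\}}\big),\qquad\kappa_A=\frac{b+\gamma}{a+\gamma},\qquad\kappa_B=\kappa .
\]
For $f$ as in \eqref{weak}, the term of block $B$ vanishes because $f$ does not depend on $X_B$. Thus $\|f\|^2\le\kappa_A(\|f\|^2-\|\bar f\|^2)$, where $\bar f=\E[f\mid Y_J,X_{I\cup B}]$. That is,
\[
\|\bar f\|^2\le\frac{b-a}{b+\gamma}\,\|f\|^2\le9^{-d-1}\|f\|^2 .
\]
The claim follows from $\E[fg]=\E[\bar fg]$.

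\medskip
{\it Step 3: the components of top order.} Step 2 with $J=[p]$ and Lemma \ref{lm3} give
\begin{equation}\label{s1}
\|F\|^2\ge\frac12\sum_{|S|=d}\Delta_S(f_S\mid Y)^2 .
\end{equation}
Fix $S$ with $|S|=d$. We next remove the observations outside $S$, by showing
\begin{equation}\label{s2}
\Delta_S(f_S\mid Y)^2\ge\tfrac12\Delta_S(f_S\mid Y_S)^2 .
\end{equation}
There is nothing to prove if $S=[p]$. Otherwise, consider the system of $d+1$ random elements consisting of $X_j$, $j\in S$, and the single block $X_{-S}$. Take $\G_S=\sigma(Y_S,\xi_{-S})$. In any partition of this system, at least one of $A$ and $B$ lies in $S$. Since $\xi_{-S}$ is independent of $(X,Y_S)$, Step 2 with $J=S$ verifies \eqref{weak} for $\G_S$.

Let $h_j\in L^2(X_{S\setminus j},Y)$ for $j\in S$. Then $h_j$ is measurable with respect to $\G_S$ and the $d$ elements other than $X_j$. These $d$ sets of elements are distinct from $S$ and from one another. Lemma \ref{lm3} and \eqref{mono} therefore yield
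\[
\Big\|f_S-\sum_{j\in S}h_j\Big\|^2\ge\tfrac12\Delta_S(f_S\mid\G_S)^2\ge\tfrac12\Delta_S(f_S\mid Y_S)^2,
\]
which proves \eqref{s2}.

By the theorem of Pr\'ekopa (1973) that marginals of log-concave functions are log-concave, the density of $X_S$ is $e^{-a|x|^2/2}$ times a positive log-concave function. So Lemma \ref{lm4} applies, with $1+\gamma/a=9^{d+1}\kappa$. Together with \eqref{s1} and \eqref{s2}, it proves \eqref{top}.

\medskip
{\it Step 4: the lower orders.} Let $F^{(k)}=\sum_{|S|\le k}f_S$ and $N_k=\sum_{|S|=k}\|f_S\|^2$. For $1\le k\le d$, \eqref{top} at order $k$ and \eqref{upper} give
\[
N_k\le4\cdot9^{k(k+1)}\kappa^k\|F^{(k)}\|^2,\qquad\|F^{(k)}-F^{(k-1)}\|^2\le k!\,\kappa^kN_k .
\]
By the triangle inequality, $\|F^{(k-1)}\|^2\le M_k\kappa^{2k}\|F^{(k)}\|^2$. Descending from $F^{(d)}=F$, we obtain
\[
N_k\le M_k\cdots M_d\,\kappa^{k+2(k+1)+\dots+2d}\|F\|^2\le M_1\cdots M_d\,\kappa^{d(d+1)}\|F\|^2 .
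\]
Also $N_0=(\E F)^2\le\|F\|^2$. Summing over $k$ proves \eqref{lower}.
\end{proof}

\subsection{The Hoeffding decomposition}

By \eqref{lower}, the sum of the spaces $H_T$, $T\subseteq S$, is direct and closed. By \eqref{dense}, it equals $L^2(X_S)$. One-to-one Borel transformations of single coordinates do not change these spaces, so we obtain the following.

\begin{corollary}\label{cor1}
Let $X_j=T_j(Z_j)$, where the $T_j$ are one-to-one Borel functions and $Z$ satisfies Assumption B. Every $F\in L^2(X)$ has a unique decomposition $F=\sum_Sf_S$ with $f_S\in H_S$. If $F$ is a sum of square integrable functions of at most $d$ variables each, then $f_S=0$ for $|S|>d$, and \eqref{upper}--\eqref{lower} hold.
\end{corollary}

This covers every nondegenerate Gaussian copula with continuous marginals. For a stationary Gaussian sequence whose spectral density lies in $[m,M]$ with $m>0$, the bounds hold for all finite subvectors with $\kappa=M/m$.

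\subsection{Gaussian vectors}

In the Gaussian case, the bound for the top order needs only the smallest eigenvalue, as in \eqref{GZ}.

\begin{theorem}\label{th3}
Let $X\sim N(0,R)$, where $R$ is a correlation matrix with $\lambda=\lmin(R)>0$. For $F$ as in Theorem \ref{th2},
\[
\|F\|^2\ge\Big(\frac{\lambda}{1+\lambda}\Big)^d\sum_{|S|=d}\|f_S\|^2 .
\]
\end{theorem}

\begin{proof}
We use the familiar splitting $X=G+\sqrt\lambda\,\zeta$, with independent $G\sim N(0,R-\lambda I)$ and $\zeta\sim N(0,I)$. Given $G$, the coordinates of $X$ are independent. Lemma \ref{lm3} with $\epsilon=0$ and \eqref{mono} give
\[
\|F\|^2\ge\sum_{|S|=d}\Delta_S(f_S\mid G)^2\ge\sum_{|S|=d}\Delta_S(f_S\mid G_S)^2 .
\]
Let $R_S$ be the correlation matrix of $X_S$ and $Q=I-\lambda R_S^{-1}$, so that $0\preceq Q\preceq I$. Given $X_S$, the law of $G_S$ is $N(QX_S,\lambda Q)$. Hence $(X_S,G_S)$ has the law of $(X_S,QY_S+\eta)$, where $Y_S=X_S+\sqrt\lambda\,\xi_S$ and $\eta\sim N(0,\lambda(Q-Q^2))$ is independent of $(X_S,Y_S)$. By \eqref{mono}, $\Delta_S(f_S\mid G_S)\ge\Delta_S(f_S\mid Y_S)$. Since $(R_S^{-1})_{jj}\ge1$, Lemma \ref{lm4} applies with $a=1$ and $\gamma=1/\lambda$.
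\end{proof}

\subsection{Sharpness}

{\it The power $d$ is optimal.} Fix $\lambda>0$. For large $n$, take $d$ independent standardized Gaussian vectors $(X_{i1},\dots,X_{in})$, each with constant correlation $(\lambda-1)/(n-1)$. The eigenvalues of $R$ are $\lambda$ and $1-(\lambda-1)/(n-1)$, so $\kappa\to\max\{\lambda,1/\lambda\}$ as $n\to\infty$. Let
\[
F=\prod_{i=1}^d\Big(n^{-1/2}\sum_{j=1}^nX_{ij}\Big).
\]
Each term in the expansion is a product of $d$ independent centered variables, so it is a pure interaction of order $d$. We have $\sum_S\|f_S\|^2=1$ and $\|F\|^2=\lambda^d$. Thus \eqref{upper} and \eqref{top} are optimal up to factors depending only on $d$, and Theorem \ref{th3} is optimal up to the factor $(1+\lambda)^d$.

\medskip\noindent
{\it The smallest eigenvalue alone does not control $\rho^{(2)}_{\min}$.} Let $\zeta,\zeta_0,\zeta_k,\zeta_k'$ be independent standard normal variables, and for $1\le k\le n$ put
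\[
X_0=\frac{\zeta+\zeta_0}{\sqrt2},\qquad X_k=\frac{\zeta+\zeta_k}{\sqrt2},\qquad X_k'=\frac{\zeta+\sqrt3\,\zeta_k'}{2}.
\]
Then $\lmin(R)\ge1/2$. The centered variable $F=X_0\sum_k(X_k-\sqrt2X_k')$ is a product of two independent factors, and $\|F\|^2=2n$. For a standard normal pair $(U,U')$ with correlation $r$, the variable
\[
UU'-r-\frac{r}{1+r^2}\big(U^2-1+U'^2-1\big)
\]
has conditional mean zero given either $U$ or $U'$. Taking $r=1/2$ and $r=1/\sqrt8$ shows that the component of $F$ in $H_{\{0\}}$ is $n(\frac25-\frac49)(X_0^2-1)$. Its squared norm has order $n^2$, so $\rho^{(2)}_{\min}=O(1/n)$. The identity \eqref{GZ} therefore has no literal analogue for $d\ge2$: a dimension-free lower bound cannot depend on $\lmin(R)$ alone.

\section{Applications to Interaction Models}\label{sec4}

Consider a regression function $F=\sum_{|S|\le d}f_S$ with $f_S\in H_S$. For $d=1$ this is the additive model. Its high-dimensional theory rests on restricted eigenvalue and compatibility conditions (Meier, van de Geer and B\"uhlmann, 2009; Koltchinskii and Yuan, 2010), whose population versions Guo and Zhang (2019) verified for Gaussian copulas. Theorem \ref{th2} verifies the corresponding conditions for every $d$, without restriction to a cone.

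\begin{corollary}\label{cor2}
Let $X$ be as in Corollary \ref{cor1} and $\phi=c_d\kappa^{-d(d+1)}$. For every such $F$ and every family $\mathcal I$ of sets of size at most $d$,
\[
\phi\Big(\sum_{S\in\mathcal I}\|f_S\|\Big)^2\le|\mathcal I|\,\|F\|^2 .
\]
If $\widehat F$ is a sum of square integrable functions of at most $d$ variables each, with components $\widehat f_S\in H_S$, then
\[
\phi\sum_S\|\widehat f_S-f_S\|^2\le\|\widehat F-F\|^2\le d!\,\kappa^d\sum_S\|\widehat f_S-f_S\|^2 .
\]
\end{corollary}

The first assertion follows from \eqref{lower} and the Cauchy--Schwarz inequality. The second is Theorem \ref{th2} applied to $\widehat F-F$. For fixed $d$ and $\kappa$, any rate for the population prediction error is therefore also a rate for the total error in all main effects and interactions, uniformly in $p$.

\section{Appendix}

We use two standard facts about a probability density $e^{-V}$ with $V\in C^2$ convex. For a smooth compactly supported vector field $U$, put $\delta U=\nabla V\cdot U-\mathrm{div}\,U$. First, integration by parts gives $\E[F\,\delta U]=\E[\nabla F\cdot U]$ for smooth $F$, and
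\begin{equation}\label{bochner}
\|\delta U\|^2=\E\big[\mathrm{tr}\big((\nabla U)^2\big)+U^\top(\nabla^2V)U\big].
\end{equation}
The trace is at most the squared Hilbert--Schmidt norm $|\nabla U|^2$, with equality when $U$ is a gradient. Second, $\{\delta\nabla\psi:\psi\in C_c^\infty\}$ is dense among the centered square integrable functions (Cordero-Erausquin, Fradelizi and Maurey, 2004).

\begin{proof}[Proof of Lemma \ref{lm1}]
The number $N=(\sum_i\|\partial_iF\|_*^2)^{1/2}$ is the supremum of $\E[F\,\delta U]$ over fields with $\E[|U|^2+|\nabla U|^2]\le1$. For such fields, $\E\,\delta U=0$ and $\|\delta U\|^2\le\tau$ by \eqref{bochner}. Hence $N^2\le\tau\Var F$. For $U=\nabla\psi$, \eqref{bochner} gives $\E[|U|^2+|\nabla U|^2]\le\|\delta U\|^2$. So $\E[F\,\delta\nabla\psi]\le N\|\delta\nabla\psi\|$, and density gives $\Var F\le N^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm2}]
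For $\psi\in C_c^\infty$, let $U_m$ be $\nabla\psi$ with the coordinates outside $A_m$ set to zero. Integration by parts in $x_{A_m}$ gives $\E[\delta U_m\mid X_{-A_m}]=0$. By \eqref{bochner},
\[
\sum_m\kappa_m^{-1}\|\delta U_m\|^2\le\sum_m\E\big[|\nabla^2_{A_m}\psi|^2+U_m^\top DU_m\big]\le\|\delta\nabla\psi\|^2 .
\]
Write $F_m=F-\E[F\mid X_{-A_m}]$. Then
\[
\E[F\,\delta\nabla\psi]=\sum_m\E[F_m\,\delta U_m]\le\Big(\sum_m\kappa_m\|F_m\|^2\Big)^{1/2}\|\delta\nabla\psi\|,
\]
and the result follows by density.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm3}]
Consider families $g_S\in H_S(\G)$, $|S|\le d$. Let $\Lambda$ be the best constant in $\|\sum g_S\|^2\le\Lambda\sum\|g_S\|^2$. It is finite because there are finitely many terms.

Fix $I$, and split $[p]\setminus I$ into $A$ and $B$ by independent fair coins. Put
\[
G_{I,A}=\sum_{I\subsetneq S\subseteq I\cup A}2^{|S\setminus I|}g_S .
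\]
This variable lies in $L^2_{I\cup A}(\G)$ and is orthogonal to $L^2_I(\G)$. For $S,S'\supsetneq I$, the event $\{S\setminus I\subseteq A,\ S'\setminus I\subseteq B\}$ has probability $2^{-|S\setminus I|-|S'\setminus I|}$ if $S\cap S'=I$, and zero otherwise. Writing $\mathrm{Av}$ for the average over the coins, we get from \eqref{weak}
\begin{align*}
\Big|\sum_{S,S'\supsetneq I,\ S\cap S'=I}\E[g_Sg_{S'}]\Big|
&=\big|\mathrm{Av}\,\E[G_{I,A}G_{I,B}]\big|\\
&\le\epsilon\,\mathrm{Av}\,\|G_{I,A}\|^2\le\epsilon\Lambda\sum_{S\supsetneq I}2^{|S\setminus I|}\|g_S\|^2 .
\end{align*}
Components indexed by strictly nested sets are orthogonal, so summing over $I$ accounts for all cross terms. Since $\sum_{I\subseteq S}2^{|S\setminus I|}\le3^d$,
\[
\Big|\,\Big\|\sum g_S\Big\|^2-\sum\|g_S\|^2\Big|\le3^d\epsilon\Lambda\sum\|g_S\|^2 .
\]
In particular $\Lambda\le1+\Lambda/3$, that is, $\Lambda\le3/2$. Hence $\|\sum g_S\|^2\ge\frac12\sum\|g_S\|^2$, and the factor is $1$ when $\epsilon=0$.

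Now, for $|S|=d$, let $g_S$ be the projection of $f_S$ on $H_S(\G)$. By \eqref{dense}, $\sum_Tf_T-\sum_{|S|=d}g_S$ is a limit of sums $\sum_{|T|<d}g_T$ with $g_T\in H_T(\G)$. Apply the inequality just proved and pass to the limit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm4}]
Take $S=[d]$ and drop the subscript $S$. We construct $U_0=f,U_1,\dots,U_d$, with $U_k$ a function of $(X,Y_{\le k})$, such that
\begin{equation}\label{lift}
\E[U_k\mid X]=f,\qquad\E[U_k\mid X_{-j},Y_{\le k}]=0\ \ (j\in[d]),\qquad\|U_k\|^2\le(1+\gamma/a)^k\|f\|^2 .
\end{equation}
This suffices. Indeed, for $h\in\sum_jL^2(X_{-j},Y)$ we then have
\[
\|f\|^2=\E[(f-h)U_d]\le\|f-h\|\,(1+\gamma/a)^{d/2}\|f\| .
\]

Suppose $U_{k-1}$ is given, and let $q(x,w)$ be the joint density of $(X,Y_{<k})$. Define
\[
\Phi(x,w)=\int_{-\infty}^{x_k}U_{k-1}\,q\;dx_k',\qquad u=\Phi/q,\qquad U_k=U_{k-1}+\sqrt\gamma\,\xi_k\,u .
\]
Here the integral runs over the $k$th coordinate of $x$. Since $\xi_k=\sqrt\gamma\,(Y_k-X_k)$, $U_k$ is a function of $(X,Y_{\le k})$. The function $u$ solves Stein's equation for $U_{k-1}$ along each line in direction $k$.

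We first bound $u$. On almost every such line, $U_{k-1}$ has conditional mean zero, so $\Phi$ vanishes at both ends. The conditional law on the line is $a$-strongly log-concave. It therefore satisfies the Poincar\'e inequality $\Var\,\psi\le a^{-1}\E(\psi')^2$ (Brascamp and Lieb, 1976). For $\psi'\in C_c^\infty(\R)$, with expectations and norms taken under this conditional law, integration by parts gives
\[
|\E[u\psi']|=|\E[U_{k-1}\psi]|\le a^{-1/2}\|U_{k-1}\|\,\|\psi'\| .
\]
By duality, $\|u\|^2\le a^{-1}\|U_{k-1}\|^2$ on almost every line, and hence unconditionally. As $\xi_k$ is independent of $(X,Y_{<k})$,
\[
\E[U_k\mid X,Y_{<k}]=U_{k-1},\qquad\|U_k\|^2=\|U_{k-1}\|^2+\gamma\|u\|^2\le(1+\gamma/a)\|U_{k-1}\|^2 .
\]

It remains to check the middle condition in \eqref{lift}. Let $\varphi$ be the $N(0,1/\gamma)$ density. The joint density of $(X,Y_{\le k})$ is $q(x,w)\varphi(y_k-x_k)$, and
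\[
U_k\,q\,\varphi(y_k-x_k)=\frac{\partial}{\partial x_k}\big\{\Phi\,\varphi(y_k-x_k)\big\}.
\]
Its integral in $x_k$ is zero, which is the condition for $j=k$. For $j\ne k$, conditioning on $(X_{-j},Y_{\le k})$ is the same as conditioning on $(X_{-j},Y_{<k},\xi_k)$. So it is enough to show $\E[u\mid X_{-j},Y_{<k}]=0$. Since $U_{k-1}q$ is integrable, Fubini's theorem and the induction hypothesis give
\[
\int uq\,dx_j=\int_{-\infty}^{x_k}\Big(\int U_{k-1}\,q\,dx_j\Big)dx_k'=0
\]
almost everywhere. This completes the induction.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Arnese, M. and Lacker, D. (2026). Approximate independence of typical marginals of high-dimensional probability measures. arXiv:2611.07460.
\item Ascolani, F., Lavenant, H. and Zanella, G. (2024). Entropy contraction of the Gibbs sampler under log-concavity. arXiv:2410.00858.
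\item Barthe, F. and Klartag, B. (2020). Spectral gaps, symmetries and log-concave perturbations. {\it Bull. Hellenic Math. Soc.} 64.
\item Bradley, R. C. (1992). On the spectral density and asymptotic normality of weakly dependent random fields. {\it J. Theoret. Probab.} 5.
\item Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. {\it J. Funct. Anal.} 22.
\item Chastaing, G., Gamboa, F. and Prieur, C. (2012). Generalized Hoeffding--Sobol decomposition for dependent variables. {\it Electron. J. Stat.} 6.
\item Cordero-Erausquin, D., Fradelizi, M. and Maurey, B. (2004). The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. {\it J. Funct. Anal.} 214.
\item Dembo, A., Kagan, A. and Shepp, L. A. (2001). Remarks on the maximum correlation coefficient. {\it Bernoulli} 7.
\item Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. {\it Geom. Funct. Anal.} 23.
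\item Ferrere, B., Bousquet, N., Gamboa, F. and Loubes, J.-M. (2026). Generalized functional ANOVA: a complete theoretical framework. arXiv:2605.18422.
\item Guo, Z. and Zhang, C.-H. (2019). Extreme eigenvalues of nonlinear correlation matrices with applications to additive models. arXiv:1904.12897.
\item Gur, T., Lifshitz, N. and Liu, S. (2021). Hypercontractivity on high dimensional expanders: approximate Efron--Stein decompositions for $\varepsilon$-product spaces. arXiv:2111.09375.
\item Helffer, B. and Sj\"ostrand, J. (1994). On the correlation for Kac-like models in the convex case. {\it J. Stat. Phys.} 74.
\item Hooker, G. (2007). Generalized functional ANOVA diagnostics for high-dimensional functions of dependent variables. {\it J. Comput. Graph. Statist.} 16.
\item Il Idrissi, M., Bousquet, N., Gamboa, F., Iooss, B. and Loubes, J.-M. (2023). Hoeffding decomposition of black-box models with dependent inputs. arXiv:2310.06567.
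\item Koltchinskii, V. and Gin\'e, E. (2000). Random matrix approximation of spectra of integral operators. {\it Bernoulli} 6.
\item Koltchinskii, V. and Yuan, M. (2010). Sparsity in multiple kernel learning. {\it Ann. Statist.} 38.
\item Lancaster, H. O. (1957). Some properties of the bivariate normal distribution considered in the form of a contingency table. {\it Biometrika} 44.
\item Meier, L., van de Geer, S. and B\"uhlmann, P. (2009). High-dimensional additive modeling. {\it Ann. Statist.} 37.
\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. {\it Acta Sci. Math. (Szeged)} 34.
\item Stone, C. J. (1994). The use of polynomial splines and their tensor products in multivariate function estimation. {\it Ann. Statist.} 22.
\end{list}

\end{document}
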